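\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\dRL}{{^{RL}\partial_t^\alpha}}

\title{A short construction of the self-similar solutions\\
to the time-fractional Porous-Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'omez-Castro, P\l{}ociniczak and
V\'azquez that $\partial_t^\alpha u=\Delta u^m$ has self-similar solutions of
every finite mass when $d\ge1$ and $m>m_c=(d-2)_+/d$. A single fixed-point
argument for the distribution of mass covers slow, linear and fast diffusion in
all dimensions. It needs two elementary bounds on the kernel and no sub- or
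supersolutions. The weak formulation then follows from Fubini's theorem, with no
regularity theory. We also prove that the mass determines the profile, which was
left open in the range $m_c<m<1$.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
 \partial_t^\alpha u=\Delta(u^m),\qquad t>0,\quad x\in\Rd,
\end{equation}
where $d\ge1$, $m>0$ and $\alpha\in(0,1)$. In terms of the fractional integral
\[
 I_\beta f(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}f(s)\,ds,
\]
the Caputo derivative is $\partial_t^\alpha f=I_{1-\alpha}f'$ and the
Riemann--Liouville derivative is $\dRL f=(I_{1-\alpha}f)'$. We are interested in
non-negative solutions that spread a point mass $M>0$ without loss, that is,
\begin{equation}\label{eq:Dirac}
 \int_\Rd u(t,x)\,dx=M\quad\text{for all }t>0,\qquad
 \lim_{t\to0^+}\int_\Rd u(t,x)\psi(x)\,dx=M\psi(0)
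 \quad\text{for all }\psi\in C_c^\infty(\Rd),
\end{equation}
and that have the self-similar form
\begin{equation}\label{eq:ssf}
 u(t,x)=t^{-a}U(t^{-b}|x|),\qquad a=db,\quad b=\frac\alpha\kappa,\quad
 \kappa\coloneqq2+d(m-1).
\end{equation}
We always assume that $m>m_c\coloneqq(d-2)_+/d$, which is the same as
\begin{equation}\label{eq:kappa}
 \kappa>(2-d)_+.
\end{equation}

\medskip

For $\alpha=1$ these solutions are explicit. They are the Gaussian if $m=1$ and
the Barenblatt solutions otherwise, see \cite{Barenblatt,VazquezPME}. For
$\alpha<1$ and $m=1$ the fundamental solution can still be computed by transform
methods \cite{EidelmanKochubei}. For the nonlinear equation, the Cauchy problem
with $L^1$ data is solved in \cite{KametakaKawakami}, and the large-time
behaviour in bounded domains is described in \cite{Kametaka}.

\medskip

Caballero, Okrasi\'nska-P\l{}ociniczak, P\l{}ociniczak and Sadarangani
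\cite{COPS} studied the self-similar solutions for $d=1$ and $m>1$. They reduced
the problem to a Volterra equation and applied Schauder's theorem to continuous
functions on a prescribed support. The general existence theorem is due to
G\'omez-Castro, P\l{}ociniczak and V\'azquez \cite[Theorem 1.1]{GPV}, and theirs
is the only proof of it that we know. It consists of three constructions. The
case $m=1$ rests on the Fourier transform. For $m>1$ they iterate between
barriers that match the solution at the origin and at the free boundary, with
separate estimates for $d=1$, $d=2$ and $d\ge3$. For $m<1$ they perturb an
explicit solution of infinite mass, and further arguments show that the result
has finite mass. The weak formulation is obtained by proving classical
regularity in each regime and integrating by parts away from the origin and the
free boundary.

\paragraph{Outline of main results.}
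We prove the whole of \cite[Theorem 1.1]{GPV} by working with the mass that lies
outside each ball.
\begin{itemize}
 \item \textbf{Existence} comes from one application of the Schauder--Tychonoff
 theorem, the same for all $m$ and $d$. The unknown is a probability measure, so
 the solution is automatically non-trivial and of finite mass.
 \item \textbf{The weak formulation} comes from an exact formula for
 $I_\alpha u^m$.
 \item \textbf{The behaviour at $z=0$} comes from the continuity of the flux.
 \item \textbf{Uniqueness, compact support and heavy tails} are short
 complements. They are not used in the proof of the existence theorem.
\end{itemize}
Apart from the fixed-point theorem, we only use textbook measure theory. No
result of \cite{GPV} is assumed.

\paragraph{Notation.}
We write $\omega=|\partial B_1|$, so that $\omega=2$ if $d=1$. The parameters
$\alpha,m,d$ are fixed, and the constant $C$ may change from line to line.

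\subsection{The profile equation and its flux}

Let
\[
 G(\eta)=\frac{(1-\eta^{1/b})^{-\alpha}}{\Gamma(1-\alpha)},\qquad
 Q(\eta)=\int_\eta^1G(\sigma)\sigma^{1-d}\,d\sigma,\qquad
 K(z,\rho)=\rho\,Q(z/\rho).
\]
The function $G$ is positive, increasing and integrable on $[0,1)$. The integral
equation found in \cite{GPV}, together with the mass constraint, reads
\begin{equation}\label{eq:profile}
 U(z)^m=\int_z^\infty K(z,\rho)U(\rho)\,d\rho\quad\text{for all }z>0,\qquad
 \omega\int_0^\infty U(\rho)\rho^{d-1}\,d\rho=M.
\end{equation}
By a \emph{profile of mass $M\in(0,\infty)$} we mean a measurable function
$U:(0,\infty)\to[0,\infty)$ that satisfies \eqref{eq:profile}. With respect to
the measure $U(\rho)\rho^{d-1}d\rho$, the kernel is
\begin{equation}\label{eq:k}
 k(z,\rho)\coloneqq\rho^{2-d}Q(z/\rho)=\int_z^\rho G(s/\rho)s^{1-d}\,ds,
 \qquad 0<z<\rho.
\end{equation}
We set $k(z,\rho)=0$ for $0\le\rho\le z$. Then $k(z,\cdot)$ is continuous on
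$[0,\infty)$ for each $z>0$. We define the \emph{tail} and the \emph{flux} of a
profile by
\[
 W(z)=\int_z^\infty U(\rho)\rho^{d-1}\,d\rho,\qquad
 \Phi(z)=\int_z^\infty G(z/\rho)U(\rho)\rho^{d-1}\,d\rho.
\]
By \eqref{eq:k} and Tonelli's theorem, the equation becomes
\begin{equation}\label{eq:flux form}
 U(z)^m=\int_z^\infty\Phi(s)s^{1-d}\,ds.
\end{equation}
In particular, every profile is continuous and non-increasing on $(0,\infty)$,
and tends to zero at infinity.

\subsection{Existence in the whole range $m>m_c$}

The following is \cite[Theorem 1.1]{GPV}.

\begin{theorem}\label{thm:existence}
Let $d\ge1$, $\alpha\in(0,1)$ and $m>m_c$. There exists a profile
$\mathcal U\in C((0,\infty))$, of some mass $\mathcal M\in(0,\infty)$. Given any
such $\mathcal U$ and any $M>0$, the function
\begin{equation}\label{eq:rescaling}
 U(z)=A\,\mathcal U\big(A^{-\frac{m-1}2}z\big),\qquad
 A^{1+\frac{(m-1)d}2}=\frac M{\mathcal M},
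\end{equation}
has the following properties.
\begin{enumerate}
 \item It is a profile of mass $M$.
 \item The function $u$ in \eqref{eq:ssf} satisfies \eqref{eq:Dirac} and is a
 very weak solution of \eqref{eq:main}: for all $T>0$ and
 $\varphi\in C_c^\infty([0,T]\times\Rd)$,
 \begin{equation}\label{eq:very weak}
 \begin{aligned}
  \int_0^T\!\!\int_\Rd u(t,x)\,(\dRL\varphi)(T-t,x)\,dx\,dt
  &=\int_0^T\!\!\int_\Rd u^m(t,x)\,\Delta\varphi(T-t,x)\,dx\,dt\\
  &\quad+M\,I_{1-\alpha}\varphi(T,0).
 \end{aligned}
 \end{equation}
 \item Behaviour at the origin: $z^{d-1}(U^m)'\in C([0,\infty))$ and
 \begin{equation}\label{eq:flux at 0}
  -\lim_{z\to0^+}\omega z^{d-1}(U^m)'(z)=\frac M{\Gamma(1-\alpha)}.
 \end{equation}
 Moreover, as $z\to0^+$,
 \begin{equation}\label{eq:U at 0}
 \begin{aligned}
  z^{d-2}U(z)^m&\to\frac M{\omega(d-2)\Gamma(1-\alpha)}&&\text{if }d\ge3,\\
  \frac{U(z)^m}{|\log z|}&\to\frac M{\omega\Gamma(1-\alpha)}&&\text{if }d=2,\\
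  U(z)^m&\to C(\alpha,m)M^{\frac{2m}{m+1}}&&\text{if }d=1,
 \end{aligned}
 \end{equation}
 where
 $C(\alpha,m)=\mathcal U(0^+)^m\mathcal M^{-\frac{2m}{m+1}}\in(0,\infty)$.
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:weak} and~\ref{sec:properties} we show that the three
properties follow from \eqref{eq:profile} alone. The profile is constructed in
Section~\ref{sec:existence}.

\begin{remark}
Fixed-point theorems on convex sets of measures, cut out by moment or tail
bounds, are a known way to find self-similar profiles of coagulation equations
\cite{EMR,NV}. The point here is the choice \eqref{eq:map} of the map. Besides
the equation itself, we take two ideas from \cite{GPV}. One is the splitting of
the flux in Lemma~\ref{lem:origin}. The other is the inequality $\Phi\ge G(0)W$,
which serves in \cite[Section 7]{GPV} to rule out a loss of mass as $m\to1$, and
which lies behind our estimate \eqref{eq:key}.
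\end{remark}

\subsection{Uniqueness and the two types of profile}

\begin{theorem}\label{thm:uniqueness}
Let $d\ge1$, $\alpha\in(0,1)$, $m>m_c$ and $M>0$.
\begin{enumerate}
 \item There is only one profile $U$ of mass $M$.
 \item If $m>1$, then $U$ has bounded support. If $m\le1$, then $U>0$ everywhere.
 \item If $m<1$ and $q=\frac2{1-m}$, then
 \[
  \lim_{z\to\infty}z^qU(z)
  =\Big(\int_0^1Q(\eta)\eta^{q-3}\,d\eta\Big)^{-\frac1{1-m}}\in(0,\infty).
 \]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:uniqueness}. Uniqueness is proved in \cite{GPV}
for $m\ge1$, and is listed there as an open problem for $m<1$. The other two
statements are known for the profiles constructed in that paper.

\begin{remark}
By uniqueness, all profiles are rescalings \eqref{eq:rescaling} of one another.
Hence neither $U$ nor $C(\alpha,m)$ depends on the choice of $\mathcal U$, and
our solutions coincide with those of \cite{GPV}. The canonical profile of
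\cite{GPV} is one member of this family, normalised by its support, its mass or
its tail according to the value of $m$. Theorem~\ref{thm:existence} applies to
each of these normalisations.
\end{remark}

\section{Weak formulation}\label{sec:weak}

We check the equation in the integrated form $u-M\delta_0=\Delta I_\alpha u^m$,
which is also the form used for $L^1$ data in \cite{KametakaKawakami}. No
derivative of $U$ is needed.

\begin{lemma}\label{lem:weak}
If $U$ is a profile of mass $M$, then the function $u$ in \eqref{eq:ssf}
satisfies \eqref{eq:Dirac} and \eqref{eq:very weak}.
\end{lemma}

\begin{proof}
For bounded continuous $\psi$ we have
$\int u(t,x)\psi(x)\,dx=\int U(|y|)\psi(t^by)\,dy$. This gives \eqref{eq:Dirac},
by taking $\psi=1$ and by dominated convergence.

\textbf{The fractional integral of $u^m$.}
Since $am+b(2-d)=\alpha$, formula \eqref{eq:flux form} gives
\[
 u^m(t,x)=\int_{|x|}^\infty t^{-\alpha}\Phi(t^{-b}s)\,s^{1-d}\,ds.
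\]
Let $e_\tau(t)=(t-\tau)^{-\alpha}/\Gamma(1-\alpha)$ for $t>\tau$, and
$e_\tau(t)=0$ otherwise. The definition of $G$ says that
\[
 t^{-\alpha}\Phi(t^{-b}s)=\int_0^\infty e_{(s/\rho)^{1/b}}(t)\,
 U(\rho)\rho^{d-1}\,d\rho.
\]
By Euler's beta integral, $I_\alpha e_\tau$ is the characteristic function of
$(\tau,\infty)$. Also, $(s/\rho)^{1/b}<t$ means $\rho>t^{-b}s$. Hence Tonelli's
theorem yields
\begin{equation}\label{eq:v}
 v(t,x)\coloneqq I_\alpha u^m(t,x)=\int_{|x|}^\infty W(t^{-b}s)\,s^{1-d}\,ds.
\end{equation}
This is finite for $x\ne0$, because $G(0)W\le\Phi$. Since $W$ is bounded,
$v(t,\cdot)$ is at most as singular as $\int_{|x|}^1s^{1-d}ds$ at the origin, so
it is locally integrable in $\Rd$. Moreover, $v$ is non-decreasing in $t$.

\textbf{Test functions of $x$.}
Let $\psi\in C_c^\infty(\Rd)$, and let $\overline\psi(s)$ be its mean over
$\partial B_s$. Then $\int_{B_s}\Delta\psi=\omega s^{d-1}\overline\psi{}'(s)$.
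Using \eqref{eq:v} and Fubini's theorem twice, we get
\begin{equation}\label{eq:mild}
\begin{aligned}
 \int_\Rd v(t,x)\Delta\psi(x)\,dx
 &=\omega\int_0^\infty W(t^{-b}s)\,\overline\psi{}'(s)\,ds
 =\omega\int_0^\infty\big(\overline\psi(t^b\rho)-\psi(0)\big)
   U(\rho)\rho^{d-1}\,d\rho\\
 &=\int_\Rd u(t,x)\psi(x)\,dx-M\psi(0).
\end{aligned}
\end{equation}

\textbf{Test functions of $(t,x)$.}
Let $\varphi\in C_c^\infty([0,T]\times B_R)$ and
\[
 g\coloneqq\dRL\varphi=e_0(t)\varphi(0,x)+I_{1-\alpha}\partial_t\varphi.
\]
Then $g(t,\cdot)\in C_c^\infty(B_R)$ and $|g|+|\Delta g|\le Ct^{-\alpha}$ for
$0<t\le T$. Furthermore, $I_\alpha g=\varphi$ and
$\int_0^Tg(t,0)\,dt=I_{1-\alpha}\varphi(T,0)$. We take $\psi=g(T-t,\cdot)$ in
\eqref{eq:mild} and integrate in $t$:
\begin{align*}
 \int_0^T\!\!\int_\Rd u(t,x)g(T-t,x)\,dx\,dt-MI_{1-\alpha}\varphi(T,0)
 &=\int_\Rd\int_0^T(I_\alpha u^m)(t,x)\,\Delta g(T-t,x)\,dt\,dx\\
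 &=\int_\Rd\int_0^Tu^m(t,x)\,(I_\alpha\Delta g)(T-t,x)\,dt\,dx.
\end{align*}
The last step is the associativity of convolution in time. Fubini's theorem
applies because $v(t,x)|\Delta g(T-t,x)|\le Cv(T,x)(T-t)^{-\alpha}$, which is
integrable on $(0,T)\times B_R$. Since $I_\alpha\Delta g=\Delta\varphi$, this is
\eqref{eq:very weak}.
\end{proof}

\section{Properties of the profile equation}\label{sec:properties}

\subsection{Scaling}\label{sec:scaling}

Let $\mathcal U$ be a profile of mass $\mathcal M$, and let
$U(z)=A\,\mathcal U(z/\ell)$ with $A>0$ and $\ell=A^{(m-1)/2}$. As $K$ is
homogeneous of degree one,
\[
 \int_z^\infty K(z,\rho)U(\rho)\,d\rho=A\ell^2\,\mathcal U(z/\ell)^m=U(z)^m.
\]
Thus $U$ is a profile of mass $A\ell^d\mathcal M=A^{\kappa/2}\mathcal M$. For the
value of $A$ in \eqref{eq:rescaling}, this mass is $M$.

\subsection{Behaviour at $z=0$}

\begin{lemma}\label{lem:origin}
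If $\mathcal U$ is a profile, then the function $U$ in \eqref{eq:rescaling} has
property 3 of Theorem~\ref{thm:existence}.
\end{lemma}

\begin{proof}
Let $f(\rho)=\rho^dU(\rho)$. By monotonicity,
$f(\rho)\le d\int_0^\rho U(s)s^{d-1}ds$. Hence $f$ is bounded and continuous on
$[0,\infty)$ if we set $f(0)=0$. Following \cite[Section 3.4]{GPV}, we write
\[
 \Phi(z)=G(0)W(z)+\int_0^1\frac{G(\eta)-G(0)}\eta\,f(z/\eta)\,d\eta.
\]
The quotient is integrable on $(0,1)$, since it is $O(\eta^{1/b-1})$ at zero. By
dominated convergence, $\Phi$ extends continuously to $[0,\infty)$, with
\[
 \Phi(0)=G(0)W(0)=\frac M{\omega\Gamma(1-\alpha)}.
\]
Now \eqref{eq:flux form} gives $-z^{d-1}(U^m)'=\Phi$, which proves
\eqref{eq:flux at 0}. If $d\ge2$, then \eqref{eq:U at 0} follows by
l'H\^opital's rule. If $d=1$, then $U(0^+)^m=U(1)^m+\int_0^1\Phi$ is finite and
positive. It equals $A^m\,\mathcal U(0^+)^m$, where
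$A=(M/\mathcal M)^{2/(m+1)}$.
\end{proof}

\subsection{Two kernel estimates}\label{sec:kernel}

By \eqref{eq:kappa}, we can fix an exponent $p$ such that
\[
 (2-d)_+<p<\kappa.
\]
For $s\ge z$ we have $s^{1-d}\le z^{2-d-p}s^{p-1}$. Inserting this in
\eqref{eq:k} gives
\begin{equation}\label{eq:k upper}
 k(z,\rho)\le z^{2-d-p}\rho^p\int_0^1G(\sigma)\sigma^{p-1}\,d\sigma
 =Cz^{2-d-p}\rho^p.
\end{equation}
Since $G\ge G(0)$ and $d\ge1$, formula \eqref{eq:k} also gives
\begin{equation}\label{eq:k lower}
 k(s,\rho)\ge G(0)\,z^{1-d}(z-s)\qquad\text{for }0<s<z\le\rho.
\end{equation}

\section{Existence. Proof of Theorem \ref{thm:existence}}\label{sec:existence}

We use the Schauder--Tychonoff theorem \cite{Tychonoff}: \emph{a continuous map
from a non-empty compact convex subset of a Hausdorff locally convex space into
itself has a fixed point.} Our space consists of the finite signed Borel measures
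on $[0,\infty)$, with the weak topology given by bounded continuous functions. On
probability measures this topology is metrizable, closed tight sets are compact,
the measure of an open set is lower semicontinuous, and pointwise convergence of
distribution functions implies weak convergence \cite{Billingsley}.

For a probability measure $\mu$ on $[0,\infty)$ and $z>0$, we define
\[
 W_\mu(z)=\mu\big((z,\infty)\big),\qquad
 U_\mu(z)=\Big(\int k(z,\rho)\,d\mu(\rho)\Big)^{1/m},\qquad
 N_\mu(z)=\int_0^zU_\mu(s)s^{d-1}\,ds.
\]
We look for $\mu$ such that $d\mu=U_\mu(\rho)\rho^{d-1}d\rho$, that is,
$W_\mu=1-N_\mu$. The idea is to lay down the density $U_\mu(\rho)\rho^{d-1}$ from
the origin outwards, and to stop when one unit of mass has been used. An upper
bound on the tail is imposed for compactness. We will see that neither truncation
has any effect at a fixed point.

\paragraph{The basic inequality.}
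By \eqref{eq:k lower}, we have $U_\mu(s)^m\ge G(0)z^{1-d}(z-s)W_\mu(z)$ for
$0<s<z$. We take $m$-th roots and integrate against $s^{d-1}ds$ over $(0,z)$.
Since $\kappa=2-d+dm$, the result is
\begin{equation}\label{eq:key}
 W_\mu(z)\le Lz^{-\kappa}N_\mu(z)^m,\qquad
 L\coloneqq\frac1{G(0)}\Big(\int_0^1(1-\sigma)^{1/m}\sigma^{d-1}\,d\sigma\Big)^{-m}.
\end{equation}

\paragraph{The convex set.}
Let $X$ be the set of probability measures $\mu$ on $[0,\infty)$ such that
\[
 W_\mu(z)\le Lz^{-\kappa}\qquad\text{for all }z>0.
\]
It contains $\delta_0$ and is convex. It is closed and tight, hence compact. For
$\mu\in X$ and $R>0$,
\begin{equation}\label{eq:moment}
 \int_{(R,\infty)}\rho^p\,d\mu(\rho)
 =R^pW_\mu(R)+p\int_R^\infty\rho^{p-1}W_\mu(\rho)\,d\rho
 \le\frac{\kappa L}{\kappa-p}R^{p-\kappa}.
\end{equation}
In particular, the $p$-th moments are bounded on $X$. Thus \eqref{eq:k upper}
gives
\begin{equation}\label{eq:majorant}
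 U_\mu(z)z^{d-1}\le Cz^{\frac{\kappa-p}m-1}\qquad
 \text{for all }\mu\in X,\ z>0,
\end{equation}
and the right-hand side is integrable at the origin. Hence $N_\mu$ is finite,
continuous and non-decreasing, with $N_\mu(0^+)=0$.

\paragraph{The map.}
For $\mu\in X$ we define $\mathcal S\mu$ by
\begin{equation}\label{eq:map}
 W_{\mathcal S\mu}(z)=\min\big\{Lz^{-\kappa},\,(1-N_\mu(z))_+\big\}.
\end{equation}
The right-hand side is continuous and non-increasing, with limits $1$ at zero and
$0$ at infinity. It is therefore the tail of a probability measure, and
$\mathcal S\mu\in X$.

Let $\mu_n\to\mu$ in $X$ and fix $z>0$. The function $k(z,\cdot)$ is continuous.
By \eqref{eq:k upper} and \eqref{eq:moment}, its integral over $(R,\infty)$ tends
to zero as $R\to\infty$, uniformly on $X$. Hence $U_{\mu_n}(z)\to U_\mu(z)$. By
\eqref{eq:majorant} and dominated convergence, $N_{\mu_n}\to N_\mu$ pointwise,
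and so $\mathcal S\mu_n\to\mathcal S\mu$. Thus $\mathcal S:X\to X$ is continuous,
and it has a fixed point $\mu$.

\paragraph{Removing the truncations.}
At the fixed point, $W_\mu$ equals the right-hand side of \eqref{eq:map}. It is
continuous, and it is positive exactly on an interval $(0,R)$ with
$0<R\le\infty$. If $z<R$, then $N_\mu(z)<1$, so \eqref{eq:key} gives
$W_\mu(z)<Lz^{-\kappa}$. The minimum in \eqref{eq:map} is therefore its second
entry:
\begin{equation}\label{eq:fixed}
 W_\mu(z)=1-N_\mu(z).
\end{equation}
If $R<\infty$, this holds at $z=R$ by continuity. In that case $\mu$ is carried
by $[0,R]$, so $U_\mu=0$ on $[R,\infty)$, and both sides of \eqref{eq:fixed} are
constant there. Hence \eqref{eq:fixed} holds for all $z>0$.

\paragraph{Conclusion.}
We have shown that $d\mu=U_\mu(\rho)\rho^{d-1}d\rho$. By the definition of
$U_\mu$, the function $\mathcal U=U_\mu$ is a profile of mass $\omega$, and it is
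continuous by \eqref{eq:flux form}. Properties 1, 2 and 3 were proved in
Section~\ref{sec:scaling}, Lemma~\ref{lem:weak} and Lemma~\ref{lem:origin}.
\qed

\section{Uniqueness, support and tails. Proof of Theorem \ref{thm:uniqueness}}
\label{sec:uniqueness}

\subsection{Comparison of tails}

The next lemma combines the mass comparison method for radial solutions
\cite{VazquezMass} with the extremum principle for the Caputo derivative
\cite{Luchko}, written in the self-similar variable.

\begin{lemma}\label{lem:comparison}
Let $U_1,U_2$ be profiles of masses $M_1\le M_2$. Then their tails satisfy
$W_1\le W_2$.
\end{lemma}

\begin{proof}
The function $D=W_1-W_2$ satisfies $D(0)\le0$ and $D(\infty)=0$. If the claim
fails, then $D$ has a positive global maximum at some $z>0$. Since
$D'(r)=r^{d-1}(U_2(r)-U_1(r))$, we get $U_1(z)=U_2(z)$. For $\rho>z$ we have
$G(z/\rho)=G(0)+\int_\rho^\infty\gamma(r)\,dr$, where
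$\gamma(r)=-\frac d{dr}G(z/r)\ge0$. By Tonelli's theorem,
\[
 \Phi_i(z)=G(0)W_i(z)+\int_z^\infty\gamma(r)\big(W_i(z)-W_i(r)\big)\,dr,
 \qquad i=1,2.
\]
By Lemma~\ref{lem:origin} and its proof, $\Phi_i(z)$ is finite and equals
$-z^{d-1}(U_i^m)'(z)$. Subtracting, we find
\[
 z^{d-1}(U_2^m-U_1^m)'(z)
 =G(0)D(z)+\int_z^\infty\gamma(r)\big(D(z)-D(r)\big)\,dr>0.
\]
Therefore $U_2>U_1$, and so $D'>0$, on some interval $(z,z+\varepsilon)$. This is
impossible at a maximum.
\end{proof}

If $M_1=M_2$, the lemma gives $W_1=W_2$, and hence $U_1=U_2$. This proves
statement 1.

\subsection{The support}

By \eqref{eq:k lower}, we have $K(z,\rho)=\rho^{d-1}k(z,\rho)\ge G(0)(\rho-z)$.
We keep only the interval $(z,z+h)$ in \eqref{eq:profile} and use the
monotonicity of $U$ to obtain
\begin{equation}\label{eq:step}
 U(z+h)\le C_0h^{-2}U(z)^m\qquad\text{for all }z,h>0,
 \quad\text{where }C_0=2\Gamma(1-\alpha).
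\end{equation}

\paragraph{Case $m>1$.}
We use an iteration of De Giorgi--Stampacchia type. Choose $z_0$ with
$U(z_0)\le1$, and let $z_{n+1}=z_n+h_n$ with $h_n^2=2C_02^{-n(m-1)}$. By
\eqref{eq:step} and induction, $U(z_n)\le2^{-n}$. Since $\sum h_n<\infty$, the
points $z_n$ have a finite limit, beyond which $U$ vanishes.

\paragraph{Case $m\le1$.}
Suppose that $U$ is positive exactly on $(0,R)$, with $R<\infty$. Then
\eqref{eq:profile} and monotonicity give
$1\le U(z)^{1-m}\int_z^RK(z,\rho)\,d\rho$ for $z<R$. The right-hand side tends to
zero as $z\to R^-$, a contradiction. This proves statement 2.

\subsection{The tail for $m_c<m<1$}

Let $y(z)=z^qU(z)$, and note that $q>d$. Taking $h=z$ in \eqref{eq:step} gives
$y(2z)\le2^qC_0\,y(z)^m$. As $m<1$, it follows that $y$ is bounded on
$[1,\infty)$, and hence so is $z^{q-d}W(z)$.

For $\lambda>0$, the function $\lambda^qU(\lambda\,\cdot)$ is a profile of mass
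$\lambda^{q-d}M$, and its tail at $1$ is $\lambda^{q-d}W(\lambda)$. By
Lemma~\ref{lem:comparison}, this quantity is non-decreasing in $\lambda$. It
therefore has a limit $w\in(0,\infty)$ as $\lambda\to\infty$. For $\theta>1$, the
monotonicity of $U$ gives
\[
 U(\theta z)\le\frac{d\,\big(W(z)-W(\theta z)\big)}{(\theta^d-1)z^d}\le U(z).
\]
We multiply by $z^q$, and let $z\to\infty$ and then $\theta\to1^+$. This shows
that $y(z)\to c\coloneqq(q-d)w\in(0,\infty)$. Finally, \eqref{eq:profile} can be
written as
\[
 y(z)^m=\int_0^1Q(\eta)\eta^{q-3}\,y(z/\eta)\,d\eta.
\]
Since $y(z/\eta)\to c$ uniformly in $\eta\in(0,1)$ as $z\to\infty$, we conclude
that $c^{m-1}=\int_0^1Q(\eta)\eta^{q-3}\,d\eta$. This proves statement 3.
\qed

\section{Extensions and open problems}

\paragraph{Other kernels.}
The construction of the fixed point in Sections~\ref{sec:kernel}
and~\ref{sec:existence} only uses that $G$ is positive, non-decreasing and
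integrable on $[0,1)$. It solves \eqref{eq:profile} for every such $G$ and every
$m>m_c$.

\paragraph{Finer properties of the profiles.}
Further theorems in \cite{GPV} give the sharp constant at the free boundary, the
second term of the tail, and the limits $\alpha\to1$, $m\to1$ and $m\to\infty$.
They are not part of Theorem~\ref{thm:existence}, and we have not reproved them.
By uniqueness, they describe the profiles constructed here.

\paragraph{Solutions that are not self-similar.}
Our uniqueness result concerns profiles only. For $m\ne1$, it does not settle two
other questions raised in \cite{GPV}: whether \eqref{eq:very weak} has only one
solution, and whether the self-similar solution attracts the solutions with
general initial data.

\end{document}
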